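# Wright's theorem on primes to large moduli from one determinant, with no zero estimate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short elementary proof of Wright's estimates for primes in progressions to moduli up to $x^{2/3-\varepsilon}$. They follow from the bound $L(1,\chi)\gg 1/\log D$, known since OpenAI's exclusion of Landau–Siegel zeros, and we prove that bound from scratch. Earlier elementary proofs of it rest on an interpolation lemma, Masser's zero estimate, or a Stepanov-type argument. We work instead in the polynomial ring $\mathbb Z[\sqrt d][t]$ and substitute an integer for $t$. Non-vanishing then reduces to the fact that a polynomial vanishing on a large grid is zero.

## 1. Introduction

Throughout, $\chi$ is a real non-principal character modulo $D$, not necessarily primitive, and $p$ is a prime. We write $q\sim Q$ for $Q<q\le 2Q$, and
$$\psi(x)=\sum_{n\le x}\Lambda(n),\qquad \psi(x,q,a)=\sum_{\substack{n\le x\\ n\equiv a\ (\mathrm{mod}\ q)}}\Lambda(n).$$
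Following Wright [12], put $\mathcal L=\max\{L(1,\chi),(\log x)^{-A}\}$, where $A$ is a large constant.

**Theorem 1** (Wright). *Fix $0<\kappa<1$ and $\varepsilon,\delta>0$. Let $x\ge3$ and $\log D\le(\log x)^\kappa$. In (a)–(c), let $\sqrt x<q<D^{-1}x^{2/3-\varepsilon}$.*

*(a) If $(a,q)=1$, then*
$$\psi(x,q,a)\le\frac{\psi(x)}{\phi(q)}\left(1-\chi\Big(\frac{aD}{(D,q)}\Big)+O(\mathcal L\log^5x)\right).$$

*(b) If $0<h<1$, then all but $O(h^{-1}\phi(q)\mathcal L\log^5x)$ reduced classes $a$ modulo $q$ satisfy*
$$\psi(x,q,a)\ge\frac{\psi(x)}{\phi(q)}\left(1-h-\chi\Big(\frac{aD}{(D,q)}\Big)\right).$$

*(c) If $(a,q)=1$, $D\mid q$ and $\chi(a)=1$, then*
$$\psi(x,q,a)\le \frac{xL(1,\chi)\log x}{q}+O(Dq^{1/2+\delta}).$$

*(d) If $a\in\mathbb Z$ and $Q<x^{2/3-\varepsilon}$, then*
$$\sum_{\substack{q\sim Q\\(a,q)=1}}\Big|\psi(x,q,a)-\frac{\psi(x)}{\phi(q)}\Big|\ll x\mathcal L\log^5x.$$

Parts (a) and (b) are the main theorem of [12], Theorem 2.2 there. Parts (c) and (d) are its Theorems 2.3 and 2.4. In our proof the implied constant in (c) depends on $\kappa$, and all the others are absolute.

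### Previous proofs

Wright builds on Friedlander and Iwaniec [3]. His argument uses the distribution of $1*\chi$ and $\chi*\log$ to moduli near $x^{2/3}$, which rests on bounds for Kloosterman sums. It also uses Shiu's theorem, estimates for smooth numbers and the prime number theorem.

A shorter route opened in October 2026, when OpenAI [10] proved that Landau–Siegel zeros do not exist. That result gives the following bound; Granville [4, Corollary 3] obtains the constant $1/5-o(1)$ for primitive $\chi$.

**Theorem 2.** $L(1,\chi)\gg1/\log D$.

Theorem 2 implies Theorem 1 in a few lines, because it makes Wright's error terms larger than the classical bounds (Section 4). In particular, the hypothesis $L(1,\chi)=o((\log D)^{-5})$, under which Theorem 1 would give asymptotic formulas, is never satisfied. On this route all the difficulty lies in Theorem 2, so we prove it in full.

The elementary proofs of Theorem 2 compare the size of an auxiliary quantity with its divisibility by primes having $\chi(p)=-1$. The delicate step is non-vanishing, and it has been handled in three ways.

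- OpenAI [10] works in the biquadratic field $\mathbb Q(\sqrt d,\sqrt2)$, proves an interpolation lemma, and selects the rows of a determinant greedily. Banks [1] gives an exposition.
- Kerr [7] keeps that field, and uses the pigeonhole principle together with a zero estimate quoted from Masser.
- The simplest self-contained proofs I know develop work of Green [5] and van Dijk [11], for which I rely on the accounts of Granville [4, §4] and Guo [6, §3]. They stay in $\mathbb Z[\sqrt d]$ but introduce derivatives of high order. For non-vanishing they choose an auxiliary inert prime $\ell$, reduce a supposed relation $C$ modulo $\ell$, and count the zeros of $C(X,X^\ell)$ with multiplicity, as in Stepanov's method. The derivatives must then be carried through the divisibility and size estimates.

### What is new

The theorems are known; the contribution is a simpler proof. We evaluate monomials at the points
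$$(\alpha+t\beta,\ \bar\alpha,\ \bar\beta),\qquad \alpha,\beta\in\mathbb Z[\sqrt d],$$
where $t$ is an indeterminate and the coordinates of $\alpha,\beta$ are less than $k^3$ in absolute value. As a polynomial, $\alpha+t\beta$ has coefficients of size about $k^3$. At $t=k$, however, its values cover a grid of side $k^4$, each at least $k^4$ times. So non-vanishing up to degree $k^4$ follows by counting roots (Lemma 3), and the gap between the exponents $3$ and $4$ proves Theorem 2.

The proof needs no second quadratic field, zero estimate, auxiliary prime, derivatives or multiplicities. The price is a weaker constant. We bound the logarithmic density of inert primes by $7/8$, where [4, 11] obtain $1/2$. Any constant below $1$ gives Theorems 1 and 2 at full strength.

The weighted monomials, the Frobenius congruence and the triangular row operations come from the method of [10]; see also [7]. The norm in Step 3 extends one used in [6]. Section 3 is a standard positivity argument, as in [4]. Substituting an integer for an indeterminate is Kronecker's classical device.

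### Standard facts used

We use the estimates of Chebyshev and Mertens [9, Chapter 2]: for $w\ge2$,
$$\sum_{p\le w}\log p\le\psi(w)\asymp w,\qquad \sum_{p\le w}\frac{\log p}p=\log w+O(1).$$
We also use the description of real characters [2, Chapter 5]: there is a non-square integer $d$ with $|d|\le D$ such that $\chi(p)=(d/p)$ for all odd $p\nmid D$.

Parts (c) and (d) use the bound $q/\phi(q)\ll\log\log 3q$. Part (c) alone also uses the divisor bound $\tau(q)\ll q^{1/4}$ and the Brun–Titchmarsh inequality [8]:
$$\pi(x,q,a)\le \frac{2x}{\phi(q)\log(x/q)}\qquad(q<x,\ (a,q)=1).$$

## 2. An upper bound for inert primes

Let $d$ be a non-square integer and let $R=\mathbb Z[\sqrt d]\subset\mathbb C$. For $\alpha=u+v\sqrt d\in R$, write $\bar\alpha=u-v\sqrt d$. Let $k$ be a positive multiple of $6$, and put
$$B=\{u+v\sqrt d:\ u,v\in\mathbb Z,\ |u|,|v|<k^3\}.$$

**Lemma 3.** *Suppose that $F\in\mathbb C[X,Y,Z]$ has total degree less than $k^4$, and that $F(\alpha+k\beta,\bar\alpha,\bar\beta)=0$ for all $\alpha,\beta\in B$. Then $F=0$.*

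*Proof.* Make the invertible linear change of variables
$$G(U,V,Z)=F\big(U+V\sqrt d,\ U-V\sqrt d-kZ,\ Z\big).$$
Each integer $u\in[0,k^4)$ can be written as $u'+ku''$ with $|u'|,|u''|<k^3$ in at least $k^2$ ways: take any $u'\in[0,k^3)$ with $u'\equiv u\pmod k$. Hence, given integers $u,v\in[0,k^4)$, there are at least $k^4$ elements $\beta\in B$ for which $\alpha=u+v\sqrt d-k\beta$ lies in $B$. For each of them,
$$G(u,v,\bar\beta)=F(\alpha+k\beta,\bar\alpha,\bar\beta)=0.$$
As $\deg G<k^4$, the polynomial $G(u,v,Z)$ vanishes identically in $Z$. So the coefficient of each power of $Z$ in $G$ is a polynomial in $U,V$ of degree less than $k^4$ that vanishes on a $k^4\times k^4$ grid. Thus $G=0$, and $F=0$. ∎

**Proposition 4.** *Let $\mathcal P$ be the set of primes with $12<p\le k^4$ and $(d/p)=-1$. Then*
$$\sum_{p\in\mathcal P}\frac{\log p}{p}\le\frac72\log k+\log|d|+O(1).$$

*Proof.* Put
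$$I=\{(i,j,l)\in\mathbb Z_{\ge0}^3:\ i+12(j+l)<k^4\},\qquad M=|I|,\qquad S=\sum_{(i,j,l)\in I}i.$$
Let $N=k^4/12-1$, a positive integer. As $(i,j,l)$ runs over $I$, the quadruple
$$\big(\lfloor i/12\rfloor,\ j,\ l,\ N-\lfloor i/12\rfloor-j-l\big)$$
runs twelve times over the quadruples of non-negative integers with sum $N$. By symmetry each entry has mean $N/4$. Therefore
$$S\ge 3NM\gg k^4M,\qquad \sum_{(i,j,l)\in I}(i+j+l)=S+\frac{NM}2\le\frac76S.\tag{1}$$

**Step 1: a non-zero determinant.** By Lemma 3, the $M$ functions $(\alpha+k\beta)^i\bar\alpha^j\bar\beta^l$ on $B^2$, indexed by $(i,j,l)\in I$, are linearly independent over $\mathbb C$. So there is a set $J\subset B^2$ of $M$ pairs for which
$$\Delta(t)=\det\Big((\alpha+t\beta)^i\,\bar\alpha^j\,\bar\beta^l\Big)_{(i,j,l)\in I,\ (\alpha,\beta)\in J}\in R[t]$$
satisfies $\Delta(k)\ne0$. In particular, $\Delta$ is not the zero polynomial. Row $(i,j,l)$ lists the values of $X^iY^jZ^l$ at the points $(\alpha+t\beta,\bar\alpha,\bar\beta)$.

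**Step 2: divisibility.** Let $p\in\mathcal P$. Fermat's theorem and Euler's criterion give $\alpha^p\equiv\bar\alpha\pmod{pR}$ for every $\alpha\in R$. Hence
$$(\alpha+t\beta)^p-\bar\alpha-t^p\bar\beta\in pR[t].\tag{2}$$
For each $(i,j,l)\in I$, put $e=\lfloor i/p\rfloor$, and replace row $(i,j,l)$ by the values at the same points of
$$X^{i-pe}\,(X^p-Y-t^pZ)^e\,Y^jZ^l.$$
This polynomial is $X^iY^jZ^l$ plus a $\mathbb Z[t]$-linear combination of the monomials
$$X^{i-p(r+s)}Y^{j+r}Z^{l+s},\qquad r,s\ge0,\quad 1\le r+s\le e.$$
Their exponent triples lie in $I$, because $p>12$, and they have smaller degree in $X$. If the rows are ordered by $i$, the replacement is therefore unitriangular, so it leaves $\Delta$ unchanged.

By (2), the new row $(i,j,l)$ is divisible by $p^{\lfloor i/p\rfloor}$. Thus $\Delta\in p^{e_p}R[t]$, where
$$e_p=\sum_{(i,j,l)\in I}\Big\lfloor\frac ip\Big\rfloor\ge\frac Sp-M.$$
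Write $\Delta=\sum_r(u_r+v_r\sqrt d)t^r$ with $u_r,v_r\in\mathbb Z$. We have shown that every $u_r$ and $v_r$ is divisible by $P=\prod_{p\in\mathcal P}p^{e_p}$.

**Step 3: size.** On $R[t]$ define
$$\Big\|\sum_r(u_r+v_r\sqrt d)t^r\Big\|=\sum_r\big(|u_r|+|v_r|\sqrt{|d|}\big).$$
The triangle inequality gives $\|f+g\|\le\|f\|+\|g\|$ and $\|fg\|\le\|f\|\,\|g\|$. Steps 1 and 2 show that $\|\Delta\|\ge P$. For $\alpha,\beta\in B$, each of $\alpha+t\beta$, $\bar\alpha$, $\bar\beta$ has norm at most $W=4k^3\sqrt{|d|}$. Expanding the original determinant and using (1), we get
$$P\le\|\Delta\|\le M!\,W^{7S/6}.$$
Take logarithms, insert $e_p\ge S/p-M$, and divide by $S$:
$$\sum_{p\in\mathcal P}\frac{\log p}p\le\frac76\log W+\frac MS\Big(\log M+\sum_{p\le k^4}\log p\Big).$$
The last term is $O(1)$, by (1), Chebyshev's bound and $M\le k^{12}$. Finally, $\frac76\log W\le\frac72\log k+\log|d|+O(1)$. ∎

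## 3. Proof of Theorem 2

Let $\lambda=1*\chi$. This function is multiplicative, and $\lambda(p^r)=1+\chi(p)+\dots+\chi(p)^r\ge0$. So $\lambda\ge0$, and $\lambda(p)\ge1$ unless $\chi(p)=-1$.

The sum of $\chi$ over any interval is at most $D$ in absolute value. Hence, for $w\ge1$,
$$\sum_{n\le w}\lambda(n)=\sum_{r\le\sqrt w}\chi(r)\Big\lfloor\frac wr\Big\rfloor+\sum_{s\le\sqrt w}\ \sum_{\sqrt w<r\le w/s}\chi(r)=wL(1,\chi)+O(D\sqrt w).$$
Take $k=(6D)^m$ with an integer $m\ge12$, so that $D\le k^{1/12}$. Partial summation gives
$$\sum_{k^{1/4}<n\le k^4}\frac{\lambda(n)}n=\frac{15}4L(1,\chi)\log k+O(k^{-1/24}).\tag{3}$$

Now apply Proposition 4 to the integer $d$ attached to $\chi$, for which $\log|d|\le\frac1{12}\log k$. With Mertens' estimate it gives
$$\sum_{\substack{k^{1/4}<p\le k^4\\ \chi(p)\ne-1}}\frac{\log p}p\ge\Big(\frac{15}4-\frac72-\frac1{12}\Big)\log k-O(1)=\frac16\log k-O(1).$$
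Since $\log p\le4\log k$ in this sum, the left side of (3) is at least $\frac1{24}-O(1/\log k)$. Therefore
$$L(1,\chi)\log k\ge\frac1{90}-O\Big(\frac1{\log k}\Big).$$
The implied constant is absolute, and $\log k\ge m$. Fixing $m$ to be a large absolute constant, we obtain
$$L(1,\chi)\ge\frac1{100\,m\log(6D)}\gg\frac1{\log D}.\qquad∎$$

## 4. Proof of Theorem 1

Since $D\le x$, Theorem 2 gives
$$\mathcal L\log^5x\gg\log^4x\ge\log x\ge1.\tag{4}$$
For $q\le2x$, counting all the integers in the progression gives
$$\psi(x,q,a)\le\Big(\frac xq+1\Big)\log x\le\frac{3x\log x}q.\tag{5}$$

**(a)** By (4), (5) and $\psi(x)\gg x$,
$$\psi(x,q,a)\ll\frac{\psi(x)}{\phi(q)}\,\mathcal L\log^5x.$$
This proves (a), because $1-\chi(aD/(D,q))\ge0$.

**(b)** There are only $\phi(q)$ reduced classes, and $\phi(q)\ll h^{-1}\phi(q)\mathcal L\log^5x$ by (4).

**(c)** Since $x/q>x^{1/3}$, the Brun–Titchmarsh inequality shows that primes contribute at most $6x/\phi(q)$ to $\psi(x,q,a)$. The congruence $u^2\equiv a\pmod q$ has at most $2\tau(q)$ solutions, and $\sqrt x<q$. So squares of primes contribute $O(\tau(q)\log x)=O(x^{1/3})$. Higher prime powers contribute $O(x^{1/3})$, by Chebyshev's bound. Hence
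$$\psi(x,q,a)\ll\frac x{\phi(q)}\ll\frac xq\log\log 3x.$$
On the other hand, Theorem 2 gives $L(1,\chi)\log x\gg(\log x)^{1-\kappa}$. So (c) holds with no error term once $x\ge x_0(\kappa)$. For smaller $x$ the left side of (c) is $O_\kappa(1)$, which the error term absorbs.

**(d)** By (5) and the bounds $\psi(x)\ll x$ and $q/\phi(q)\ll\log x$, each term of the sum is $O(x\log x/q)$. As $\sum_{q\sim Q}1/q\ll1$, the sum is $O(x\log x)$. By (4), this is $O(x\mathcal L\log^5x)$. ∎

The same argument proves (a), (b) and (d) for all $x\ge D$, with $L(1,\chi)\log^2x$ in place of $\mathcal L\log^5x$.
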